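\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\B}{\mathcal B}
\newcommand{\D}{\mathcal D}
\newcommand{\M}{\mathcal M}
\newcommand{\HH}{\mathbb H}
\newcommand{\C}{\mathbb C}
\newcommand{\eps}{\varepsilon}
\newcommand{\Fsc}{F^{\mathrm{sc}}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Det}{Det}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Ima}{Im}
\DeclareMathOperator{\Capa}{Cap}
\newcommand{\mat}[1]{\begin{pmatrix}#1\end{pmatrix}}
\newcommand{\smat}[1]{\left(\begin{smallmatrix}#1\end{smallmatrix}\right)}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}{Question}

\title{Fuglede--Kadison Determinants of Sums of Free Variables}
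\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kargin expressed the Fuglede--Kadison determinant of a shifted matrix
semicircle as the value of a geodesically convex minimization, and asked
whether other free families have such a formula. We show that all of them
do. If $X_1,\dots,X_r$ are bounded self-adjoint variables, free over a
tracial von Neumann algebra $\B$, and $a=a^*\in\B$, then
\[
 \log\Delta(a+X_1+\dots+X_r)
 =\inf_{o_1,\dots,o_r}\Bigl\{C_a(o_1,\dots,o_r)+\sum_jN_{X_j}(o_j)\Bigr\}.
\]
Here the $o_j$ range over the upper half-plane of $\B$, every term is
geodesically convex, and $N_{X_j}$ depends on $X_j$ alone. Nothing is
assumed about the distributions or the spectrum. The semicircular
functional is a central limit of this one.

For matrix pencils in free Haar unitaries we obtain an explicit
finite-dimensional formula and a sharp two-sided comparison with Gurvits'
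capacity. We also show that the semicircular infimum is never attained
where the Cauchy transform blows up, and that it may fail to be attained
where the Cauchy transform stays finite.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

Let $(\M,\tau)$ be a von Neumann algebra with a faithful normal tracial
state, and let $E$ be the trace-preserving conditional expectation onto a
unital von Neumann subalgebra $\B$. We consider
\[
 T=a+X_1+\dots+X_r,
\]
where $a=a^*\in\B$ and the $X_j=X_j^*\in\M$ are free over $\B$. The basic
example is $\B=M_m(\C)$ and $X_j=a_j\otimes x_j$, with $a_j$ Hermitian and
$x_1,\dots,x_r$ free. We wish to compute the Fuglede--Kadison determinant
\cite{FK},
\[
 \log\Delta(T)=\int\log|t|\,d\mu_T(t)\in[-\infty,\infty),
\]
where $\mu_T$ is the spectral measure. A real spectral parameter can be
absorbed into $a$, so we always work at the point $0$.

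For a matrix semicircle $S=a\otimes1+\sum_ja_j\otimes s_j$, put
$\eta(x)=\sum_ja_jxa_j$ and $\mathcal C_b(x)=bxb$. Regard these as operators
on $M_m(\C)$ with the inner product $\langle x,y\rangle=\tr(x^*y)$, where
$\tr$ is the normalized trace. Kargin \cite{K} proved that
\begin{equation}\label{eq:kargin}
\begin{gathered}
 \log\Delta(S)=-\tfrac12+\inf_{b\in\mathcal F}\Fsc(b),\qquad
 \mathcal F=\{b\succ0:\mathcal C_b-\eta\succeq0\},\\
 \Fsc(b)=\tr\log b+\sup_{u=u^*}
 \bigl\{\langle a,u\rangle-\tfrac12\langle u,(\mathcal C_b+\eta)u\rangle\bigr\}.
\end{gathered}
\end{equation}
This formula was proposed in \cite{Sp} and extends the centered formula of
Mai and Speicher \cite{MS}. Yin \cite{Yin} gave another proof and an
unconstrained variant. The Dyson-equation identity behind it is also used in
\cite{CKMYZ} to study Brown measures of semicircular polynomials.

Less is known for other distributions. For scalar free convolutions,
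Arizmendi and Johnston \cite{AJ} and Concetti, Belius and Genovese
\cite{CBG} have variational formulas for the logarithmic potential outside
the support. Ben Aribi \cite{BA} evaluated the determinants of some
particular elements of free group algebras. Question~3 of \cite{K} asks for
an analogue of \eqref{eq:kargin} for free Haar unitaries and, more
generally, for variables with polynomial $R$-transform. We give one for
every free family and every base algebra.

Write $x\succ0$ if $x$ is positive and invertible. The upper half-plane of
$\B$ is $\HH=\{o=\alpha+i\beta:\alpha=\alpha^*,\ \beta\succ0\}$. For
$o\in\HH$ and $\omega\in\B$ put
\[
 \kappa_o(\omega)=\tfrac12\log\Delta
 \bigl(\beta+(\omega-\alpha)^*\beta^{-1}(\omega-\alpha)\bigr).
\]
This is the Fubini--Study potential centered at $o$. Define
\begin{align}
 N_X(o)&=\sup_{\omega\in\B}
   \bigl\{\log\Delta(\omega-X)-\kappa_o(\omega)\bigr\},\label{eq:N}\\
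 C_a(o_1,\dots,o_r)&=\sup_{\omega_1,\dots,\omega_r\in\B}
   \Bigl\{\log\Delta\Bigl(a+\sum_j\omega_j\Bigr)
   -\sum_j\kappa_{o_j}(\omega_j)\Bigr\}.\label{eq:C}
\end{align}
We take geodesics in $\HH$ from the positive cone of $M_2(\B)$, through the
embedding
\begin{equation}\label{eq:ho}
 o\longmapsto h_o=\mat{\beta^{-1}&-\beta^{-1}\alpha\\
 -\alpha\beta^{-1}&\beta+\alpha\beta^{-1}\alpha}.
\end{equation}
For $\B=\C$ they are the hyperbolic geodesics.

\begin{theorem}[Variational formula for every free family]\label{thm:main}
The functions $N_{X_j}$ and $C_a$ are finite and geodesically convex, and
\begin{equation}\label{eq:main}
 \boxed{\ \log\Delta(a+X_1+\dots+X_r)
 =\inf_{o\in\HH^r}\Bigl\{C_a(o)+\sum_{j=1}^rN_{X_j}(o_j)\Bigr\}\ }
\end{equation}
in $[-\infty,\infty)$. For two self-adjoint variables $X,Y$ that are free
over $\B$, one also has
\begin{equation}\label{eq:two}
 \log\Delta(X-Y)=\inf_{o\in\HH}\bigl\{N_X(o)+N_Y(o)\bigr\}.
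\end{equation}
\end{theorem}

We write $F(o)$ for the objective in \eqref{eq:main}. In the basic example
the problem is finite-dimensional and explicit, because
\[
 \log\Delta(\omega-a_j\otimes x_j)
 =\frac1m\int\log|\det(\omega-ta_j)|\,d\mu_{x_j}(t).
\]

\begin{theorem}[Attainment]\label{thm:attain}
\leavevmode
\begin{enumerate}
\item[(i)] Suppose that $\omega_j,\sigma_j\in\B$ satisfy
$\Ima\omega_j\succ0\succ\Ima\sigma_j$ and the subordination equations
\begin{equation}\label{eq:subord}
 E\bigl[(\omega_j-X_j)^{-1}\bigr]=(\omega_j-\sigma_j)^{-1}
 =-\Bigl(a+\sum_k\sigma_k\Bigr)^{-1}\qquad(1\le j\le r).
\end{equation}
Then the infimum in \eqref{eq:main} is attained, and
\[
 \Delta(T)=\Delta\Bigl(a+\sum_k\sigma_k\Bigr)
 \prod_j\frac{\Delta(\omega_j-X_j)}{\Delta(\omega_j-\sigma_j)}.
\]
\item[(ii)] If the infimum in \eqref{eq:main} is attained, then
$\mu_T([-\eps,\eps])=O(\eps)$ as $\eps\downarrow0$.
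\end{enumerate}
\end{theorem}

For Haar unitaries the formula simplifies. Given positive semidefinite
$c_1,\dots,c_d\in M_m(\C)$, set
\[
 \Psi(c_1,\dots,c_d)=\sup_{Z_j\in M_m(\C)}
 \Bigl\{\log\Delta\Bigl(\sum_jc_j^{1/2}Z_jc_j^{1/2}\Bigr)
 -\frac12\sum_j\log\Delta(1+Z_j^*Z_j)\Bigr\},
\]
where $\Delta=|\det|^{1/m}$. Gurvits' capacity \cite{Gu} of a positive map
is $\Capa(\eta)=\inf\{\det\eta(x):x\succ0,\ \det x=1\}$.

\begin{theorem}[Haar unitaries and capacity]\label{thm:haar}
Let $a_1,\dots,a_d\in M_m(\C)$ be arbitrary, $d\ge2$, and let
$L=\sum_ja_j\otimes u_j$ with free Haar unitaries $u_j$. Then
\begin{equation}\label{eq:haar}
 2\log\Delta(L)=\inf_{b_1,\dots,b_d\succ0}
 \bigl\{\Psi(a_1b_1a_1^*,\dots,a_db_da_d^*)
 +\Psi(b_1^{-1},\dots,b_d^{-1})\bigr\},
\end{equation}
and the objective is geodesically convex. With $\eta(x)=\sum_ja_jxa_j^*$,
\begin{equation}\label{eq:schrijver}
 \Bigl(1-\frac1d\Bigr)^{(d-1)/2}\Capa(\eta)^{1/(2m)}
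 \le\Delta(L)\le\Capa(\eta)^{1/(2m)}.
\end{equation}
Both constants are optimal for every $m$ and $d$.
\end{theorem}

This covers pencils with a constant term: multiplication by one more free
Haar unitary makes them homogeneous and preserves $\Delta$. The upper bound
in \eqref{eq:schrijver} is the arithmetic--geometric mean inequality
(compare \cite{MS}). The lower bound is a noncommutative relative of
Schrijver's inequality \cite{Sch} and of the bounds for the Bethe permanent
\cite{Vo}.

The next theorem connects \eqref{eq:main} with \eqref{eq:kargin}. It also
answers the attainment questions in \cite[\S12]{K}. Let
$G(w)=E[(w-S)^{-1}]$.

\begin{theorem}[The semicircular case]\label{thm:sc}
\leavevmode
\begin{enumerate}
\item[(i)] Realize $S$ as a sum of $n$ free identically distributed matrix
semicircles, and let $F_n$ be the objective of \eqref{eq:main} for this sum.
For every $b$ in the interior of $\mathcal F$,
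\[
 F_n\bigl(ib/\sqrt n,\dots,ib/\sqrt n\bigr)\longrightarrow
 -\tfrac12+\Fsc(b)\qquad(n\to\infty).
\]
\item[(ii)] If the infimum in \eqref{eq:kargin} is attained, then $G(i0)$
exists as a finite matrix.
\item[(iii)] The converse of \textup{(ii)} fails for $m=2$. It fails in an
example where $\Ima G(i0)$ has rank one, and in an example where $G(i0)$ is
self-adjoint and $0$ lies in the support of $\mu_S$.
\end{enumerate}
\end{theorem}

By (i), Theorem~\ref{thm:main} implies the inequality $\le$ in
\eqref{eq:kargin}, which is the assertion of global minimality. The reverse
inequality is a direct evaluation at the regularized scales $b_\eps$ of
\cite[\S7]{K}. A positive definite cluster point of these scales is a
minimizer \cite[Proposition~9.1]{K}, so they have none in the examples of
(iii). In particular, the convergence asked for in \cite[Question~1]{K}
fails.

Self-adjointness can be dropped by hermitization.

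\begin{corollary}[Brown measure]\label{cor:brown}
Let $a\in\B$ and $X_1,\dots,X_r\in\M$ be arbitrary, with the $X_j$ $*$-free
over $\B$. Put $x^{\mathrm h}=\smat{0&x\\x^*&0}$. For every $z\in\C$,
\[
 \log\Delta\Bigl(a-z+\sum_jX_j\Bigr)
 =\inf_o\Bigl\{C_{(a-z)^{\mathrm h}}(o)+\sum_jN_{X_j^{\mathrm h}}(o_j)\Bigr\},
\]
where the base algebra on the right is $M_2(\B)$. Applying
$\frac1{2\pi}\nabla_z^2$ to the right-hand side gives the Brown measure of
$a+\sum_jX_j$.
\end{corollary}

\textbf{Mechanism of the proof.}
Theorems~\ref{thm:main} and \ref{thm:haar} come from one statement about a
$2\times2$ operator matrix whose rows are free (Theorem~\ref{thm:rows}). Its
determinant satisfies a Hadamard-type bound for every metric on the column
space, and the infimum of these bounds is exact. The suprema in
\eqref{eq:N} and \eqref{eq:C} are not concave problems. The main step,
Proposition~\ref{prop:max}, shows that subordination nevertheless supplies
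their global maximizers.

The overall plan is that of \cite{K}: regularize, find a critical point of a
geodesically convex function, and pass to the limit in the optimal values.
Our balanced frames adapt the unitary normalizers of \cite{K} and the
balanced decomposition of \cite{AEK}. The fixed-point construction follows
\cite{HRS,BMS}. Theorem~\ref{thm:closed} is a Bethe-type identity, with
versions for scalar convolutions in \cite{AJ} and for trees in
\cite{BBGSS}. The shape of the functional was suggested by Zirnbauer's
color--flavor transformation \cite{Zi}, which the proofs do not use.

\textbf{Organization of the paper.}
Section~\ref{sec:scalar} computes an example. Sections~\ref{sec:closed}
to~\ref{sec:real} prove Theorem~\ref{thm:main} and
Corollary~\ref{cor:brown}. Theorems~\ref{thm:attain}, \ref{thm:haar} and
\ref{thm:sc} are proved in Sections~\ref{sec:attain}, \ref{sec:haar} and
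\ref{sec:sc}. Section~\ref{sec:questions} records what remains open.

\section{The scalar model}\label{sec:scalar}

Take $\B=\C$, and let $X$ have the law $\frac12(\delta_{-1}+\delta_1)$. Then
\[
 N_X(i\beta)=\frac12\log\sup_{\omega\in\C}
 \frac{\beta|\omega^2-1|}{\beta^2+|\omega|^2}=\frac12|\log\beta|.
\]
The function $N_X$ is invariant under the M\"obius automorphisms of $\HH$
that fix $\pm1$. Hence $N_X(o)$ is half the hyperbolic distance from $o$ to
the geodesic joining $-1$ and $1$.

Let $Y$ be free from $X$, with the law $\frac12(\delta_{z-1}+\delta_{z+1})$.
The right-hand side of \eqref{eq:two} is half the distance between the
geodesics with endpoints $\pm1$ and $z\pm1$. This is $0$ for $|z|\le2$ and
$\operatorname{arccosh}(|z|/2)$ for $|z|>2$. These values are the
logarithmic potential of the arcsine law, as they should be.

For $0<|z|<2$ the minimizer is the point where the geodesics cross. For
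$|z|=2$ they meet only at infinity and there is no minimizer. This agrees
with Theorem~\ref{thm:attain}(ii), since the arcsine density is unbounded at
its edges.

\section{The closed determinant identity}\label{sec:closed}

On $M_k(\M)$ we write $\Det=\Delta^k$, where $\Delta$ refers to the
normalized trace. We use the following standard facts \cite{FK,Br,HS}.
\begin{itemize}
\item $\Det$ is multiplicative and $*$-invariant, it factors on block
triangular matrices, and $\Det(1+xy)=\Det(1+yx)$.
\item $\Delta$ is monotone on positive elements and upper semicontinuous in
norm, and $\Delta(x)\le\|x\|_2=\tau(x^*x)^{1/2}$.
\item If $x(\zeta)$ is holomorphic, then $\log\Delta(x(\zeta))$ is
subharmonic or identically $-\infty$. It is harmonic where $x(\zeta)$ is
invertible.
\item In a finite von Neumann algebra one-sided inverses are two-sided, and
every element has the form $U|x|$ with $U$ unitary.
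\end{itemize}
We also use the Earle--Hamilton theorem \cite{EH}. It says that a
holomorphic map from the open unit ball of a Banach space into a ball of
radius less than one, centered at the origin, has a unique fixed point, and
that all its orbits converge to this point.

Until the end of Section~\ref{sec:rowthm}, $\M_1,\M_2\subset\M$ are von
Neumann subalgebras that are free over a common subalgebra $\D$. The
trace-preserving expectation onto $\D$ is denoted by $E$, and
$J=\diag(1,-1)$.

\begin{definition}
A row $A\in M_{1\times2}(\M)$ with $AA^*\succ0$ is a \emph{plus row} if
$AJA^*\succeq0$ and a \emph{minus row} if $AJA^*\preceq0$. It is
\emph{strict} if $AJA^*$ is invertible. A \emph{frame} is a matrix
$g=(\xi,\xi')\in M_2(\D)$ whose columns satisfy
$\xi^*J\xi\succ0\succ\xi'^*J\xi'$.
\end{definition}

Throughout, $A$ is a plus row over $\M_1$ and $A'$ is a minus row over
$\M_2$. If $A=(A_1,A_2)$, then $2A_1A_1^*\succeq AA^*$, so $A_1$ is
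invertible. Minus rows and frames are treated in the same way. Hence, up to
invertible left factors for rows and invertible right factors for columns,
\begin{equation}\label{eq:normal}
 A=(1,-V),\qquad A'=(-W,1),\qquad \xi=\binom1p,\qquad \xi'=\binom q1 .
\end{equation}
Here $V,W$ are contractions, of norm less than one for strict rows, and
$p,q\in\D$ have norm less than one. In particular $g$, $A\xi$ and $A'\xi'$
are invertible. Put
\[
 K=(A\xi)^{-1}A\xi',\qquad K'=(A'\xi')^{-1}A'\xi .
\]
We say that $g$ \emph{centers} $A$ if $EK=0$, and that it centers $A'$ if
$EK'=0$. These conditions are unaffected by the factors removed in
\eqref{eq:normal}.

\begin{lemma}\label{lem:theta}
For $\|V\|<1$ and $p$ in the open unit ball of $\D$, put $R=(1-Vp)^{-1}$ and
$\Theta_V(p)=(ER)^{-1}E[RV]$. Then $\Theta_V(p)$ is holomorphic in $(V,p)$,
and $\|\Theta_V(p)\|\le\|V\|$. In the normal form \eqref{eq:normal} with
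strict rows, $g$ centers $A$ if and only if $q=\Theta_V(p)$, and it centers
$A'$ if and only if $p=\Theta_W(q)$.
\end{lemma}

\begin{proof}
Since $\operatorname{Re}R\succeq\frac12$, the element $ER$ is invertible.
Put $Y=RV$ and $Y_0=Y-EY$. From $R=1+Yp$ we get $R=ER+Y_0p$. Apply $E$ to
$YY^*\preceq\|V\|^2RR^*$:
\[
 (EY)(EY)^*+E[Y_0Y_0^*]\preceq\|V\|^2(ER)(ER)^*+\|V\|^2E[Y_0pp^*Y_0^*].
\]
The last term is at most $E[Y_0Y_0^*]$, and the norm bound follows. Finally,
$K=R(q-V)$ and $K'=(1-Wq)^{-1}(p-W)$.
\end{proof}

\begin{theorem}[Closed determinant identity]\label{thm:closed}
If $A$ and $A'$ are strict, there is a frame $g=(\xi,\xi')$ that centers
both and satisfies
\begin{equation}\label{eq:closed}
 \Det\binom A{A'}=\frac{\Delta(A\xi)\,\Delta(A'\xi')}{\Det g}.
\end{equation}
\end{theorem}

\begin{proof}
Use the normal form. Choose $t_0>1$ with $t_0\|V\|<1$, and replace $V$ by
$tV$ for complex $|t|<t_0$. By Lemma~\ref{lem:theta} and the Earle--Hamilton
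theorem, $\Theta_W\circ\Theta_{tV}$ has a fixed point $p(t)$. It is a
bounded pointwise limit of holomorphic functions of $t$, so it is
holomorphic. Put $q(t)=\Theta_{tV}(p(t))$. The resulting frame centers both
rows, and
\[
 \binom A{A'}g=\mat{A\xi&0\\0&A'\xi'}\mat{1&K\\K'&1}.
\]
The left-hand side is invertible, so $1-KK'$ is invertible for all
$|t|<t_0$. Therefore $\log\Delta(1-KK')$ is harmonic in $t$.

As $t\to0$, we have $K=O(t)$ and $K'=O(1)$. Thus, for small $t$,
\[
 \log\Delta(1-KK')=-\operatorname{Re}\sum_{n\ge1}\frac1n\tau\bigl((KK')^n\bigr).
\]
Each term vanishes by freeness, because $K\in\M_1$ and $K'\in\M_2$ are
centered. So the harmonic function is identically zero, and $t=1$ gives
\eqref{eq:closed}.
\end{proof}

\section{Geometry of the variational problem}\label{sec:geometry}

Let $\mathcal P=\{h\in M_2(\D):h\succ0\}$. Its geodesics are the curves
\begin{equation}\label{eq:geodesic}
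 h_t=(g^{-1})^*e^{tH}g^{-1},\qquad g\in GL_2(\D),\quad H=H^*\in M_2(\D).
\end{equation}
The geodesic from $h$ to $h'$ is
$h\#_th'=h^{1/2}(h^{-1/2}h'h^{-1/2})^th^{1/2}$. We call $h$
\emph{admissible} if $Jh^{-1}J=h$; then $\Det h=1$. The map
$h\mapsto Jh^{-1}J$ commutes with $\#_t$, so the admissible set is
geodesically convex.

For a row $A$ and $h\in\mathcal P$, define
\begin{equation}\label{eq:NA}
 N_A(h)=\sup_\xi\bigl\{\log\Delta(A\xi)-\tfrac12\log\Delta(\xi^*h\xi)\bigr\},
\end{equation}
where $\xi$ runs over the columns over $\D$ with $\xi^*\xi\succ0$. The
expression in braces does not change when $\xi$ is multiplied on the right
by an invertible element of $\D$. Therefore
\begin{equation}\label{eq:iso}
 N_A\bigl((gg^*)^{-1}\bigr)=\sup_{v^*v=1}\log\Delta(Agv)
 \qquad(g\in GL_2(\D)),
\end{equation}
where $v$ runs over isometric columns over $\D$. In particular $N_A$ is
finite for plus and minus rows. The objective is
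\[
 \Phi(h)=N_A(h)+N_{A'}(h)+\tfrac12\log\Det h .
\]

\begin{lemma}\label{lem:geometry}
Let $A$ be a plus or minus row.
\begin{enumerate}
\item[(a)] For invertible $c\in\M$ and $g\in GL_2(\D)$,
\[
 N_{cAg}(g^*hg)=N_A(h)+\log\Delta(c).
\]
\item[(b)] For fixed $h$, we have $N_{Ag}(h)=N_A(h)+O(\|g-1\|)$ as $g\to1$
in $GL_2(\D)$.
\item[(c)] The supremum in \eqref{eq:NA} may be restricted to the columns
$\binom\omega1$, or to the columns $\binom1\omega$, with $\omega\in\D$.
\item[(d)] $N_A$ is geodesically convex. Hence so is $\Phi$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is a change of variable. If $e^{-s}h\preceq h'\preceq e^sh$, then
$|N_A(h')-N_A(h)|\le s/2$. Together with (a), this gives (b).

For (c), write $\xi=\binom{\xi_1}{\xi_2}$ and $\xi_2=U|\xi_2|$ with
$U\in\D$ unitary. Put $\xi(\zeta)=\binom{\xi_1}{\xi_2+\zeta U}$. For
$\zeta\notin(-\infty,0]$ the second entry is invertible, so $\xi(\zeta)$ is
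equivalent to a column $\binom\omega1$. The function
$\log\Delta(A\xi(\zeta))$ is subharmonic, and
$\log\Delta(\xi(\zeta)^*h\xi(\zeta))$ is continuous at $0$. Average over
$|\zeta|=\delta$ and let $\delta\downarrow0$. This shows that the value at
$\xi$ is at most the restricted supremum. The other case is symmetric.

For (d), consider the geodesic \eqref{eq:geodesic} and an isometric column
$v$. The function $f(\zeta)=\log\Delta(Age^{-\zeta H/2}v)$ is subharmonic
and bounded above on vertical strips. For real $s$ the column
$e^{-isH/2}v$ is isometric, so $f(t+is)\le N_A(h_t)$ by \eqref{eq:iso}. The
three-lines theorem gives $f(t)\le(1-t)N_A(h_0)+tN_A(h_1)$ for
$0\le t\le1$. Now take the supremum over $v$. The term $\log\Det h_t$ is
affine in $t$.
\end{proof}

\section{Balanced frames and global maximizers}\label{sec:frames}

A frame $g$ is \emph{balanced} if the self-adjoint matrix $g^*Jg$ is
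unitary. Its \emph{metric} is $h_g=(gg^*)^{-1}$. For a balanced frame, the
identity $(g^*Jg)^2=1$ says exactly that $h_g$ is admissible.

\begin{lemma}[Balancing]\label{lem:balance}
For every frame $(\xi,\xi')$ there are $e,e'\succ0$ in $\D$ such that
$(\xi e,\xi'e')$ is balanced.
\end{lemma}

\begin{proof}
Write
\[
 M=g^*Jg=\mat{\Lambda&C\\C^*&-\Lambda'},\qquad
 M^{-1}=\mat{\Gamma&\widetilde C\\ \widetilde C^*&-\Gamma'}.
\]
Then $\Lambda,\Lambda'\succ0$, and Schur complements show that
$\Gamma,\Gamma'\succ0$. Replacing $\xi$ by $\xi e$ changes $\Lambda$ to
$e\Lambda e$ and $\Gamma$ to $e^{-1}\Gamma e^{-1}$. These agree for
$e^2=\Lambda^{-1}\#_{1/2}\Gamma$. Treating $\xi'$ likewise, we may assume
that $\Gamma=\Lambda$ and $\Gamma'=\Lambda'$.

The off-diagonal entries of $MM^{-1}=1$ now give
$\Lambda\widetilde C=C\Lambda'$ and $\Lambda C=\widetilde C\Lambda'$. So
$D=C-\widetilde C$ satisfies $\Lambda D+D\Lambda'=0$. Multiplying by $D^*$
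and taking the trace gives $D=0$. Thus $M=M^{-1}$.
\end{proof}

For $K\in\M$, let $\eta_K(x)=E[KxK^*]$. This is a bounded operator on
$L^2(\D)$ with adjoint $\eta_{K^*}$, and $\|\eta_K\|$ will denote its norm
on that space.

\begin{lemma}\label{lem:amgm}
If $EK=0$ and $\|\eta_K\|\le1$, then $\Delta(v_1+Kv_2)\le1$ for all
$v_1,v_2\in\D$ with $v_1^*v_1+v_2^*v_2=1$.
\end{lemma}

\begin{proof}
Write $v_1=U_1c$ and $v_2=U_2s$ with unitaries $U_1,U_2\in\D$ and
$c,s\succeq0$. Since $c^2+s^2=1$, the elements $c$ and $s$ commute. For
$\delta>0$ put $w=s+\delta$ and
\[
 Y=w^{1/2}(c+U_1^*KU_2s)w^{-1/2}.
\]
Then $\Delta(v_1+Kv_2)=\Delta(Y)\le\|Y\|_2$. The cross terms in
$\|Y\|_2^2$ vanish because $EK=0$. Hence
\[
 \|Y\|_2^2=\tau(c^2)+\tau\bigl(U_1wU_1^*\,\eta_K(U_2s^2w^{-1}U_2^*)\bigr)
 \le\tau(c^2)+\|w\|_2\|s\|_2 .
\]
As $\delta\downarrow0$, the right-hand side tends to $\tau(c^2+s^2)=1$.
\end{proof}

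\begin{proposition}[Global maximizers]\label{prop:max}
Let $g=(\xi,\xi')$ be a balanced frame. If $g$ centers the plus row $A$,
then the supremum defining $N_A(h_g)$ is attained at $\xi$, and
$N_A(h_g)=\log\Delta(A\xi)$. If $g$ centers the minus row $A'$, then
$N_{A'}(h_g)=\log\Delta(A'\xi')$, attained at $\xi'$.
\end{proposition}

\begin{proof}
Exchanging the two coordinates reduces the second claim to the first. We may
take $A=(1,-V)$. Keep the notation $M,\Lambda,\Lambda'$ of
Lemma~\ref{lem:balance}. Since $g$ is balanced,
$M=g^*Jg=g^{-1}J(g^{-1})^*$. Also $Ag=(A\xi)(1,K)$.

The inequality $AJA^*\succeq0$ therefore becomes
$(1,K)M(1,K)^*\succeq0$. Applying $E$ and using $EK=0$, we obtain
\[
 \eta_K(\Lambda')\preceq\Lambda .
\]
Next, the column $y=g\binom{-K}1$ satisfies $Ay=0$, that is, $y_1=Vy_2$.
Hence $y^*Jy\preceq0$, and applying $E$ gives
\[
 \eta_{K^*}(\Lambda)\preceq\Lambda' .
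\]

Consequently the positive map $\Pi=\eta_{K^*}\eta_K$ satisfies
$\Pi(\Lambda')\preceq\Lambda'$. Every self-adjoint $x\in\D$ lies between two
real multiples of $\Lambda'$, so the sequence $\Pi^n(x)$ is bounded. But
$\Pi$ is a positive semidefinite operator on $L^2(\D)$, and such $x$ span a
dense subspace. By the spectral theorem $\|\Pi\|\le1$, so $\|\eta_K\|\le1$.

By \eqref{eq:iso} and Lemma~\ref{lem:amgm},
\[
 N_A(h_g)=\log\Delta(A\xi)+\sup_{v^*v=1}\log\Delta(v_1+Kv_2)
 =\log\Delta(A\xi),
\]
with the supremum attained at $v=\binom10$.
\end{proof}

\section{Regularized variational problem}\label{sec:regularized}

\begin{proposition}[Global minimality]\label{prop:min}
Suppose that a frame $g=(\xi,\xi')$ centers both $A$ and $A'$. Then $\Phi$
attains its minimum over $\mathcal P$ at an admissible point, and
\[
 \min_{\mathcal P}\Phi=\log\Delta(A\xi)+\log\Delta(A'\xi')-\log\Det g .
\]
\end{proposition}

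\begin{proof}
Rescaling the columns changes neither the hypothesis nor the right-hand
side. By Lemma~\ref{lem:balance} we may therefore assume that $g$ is
balanced. Then $h_g$ is admissible, and Proposition~\ref{prop:max} shows
that $\Phi(h_g)$ has the stated value.

Every point of $\mathcal P$ lies on a geodesic \eqref{eq:geodesic} with
$h_0=h_g$. Test $N_A(h_t)$ on $\xi$ and $N_{A'}(h_t)$ on $\xi'$. This gives
\[
 \Phi(h_t)-\Phi(h_0)\ge
 \frac t2\tau(H_{11}+H_{22})
 -\frac12\log\Delta\bigl((e^{tH})_{11}\bigr)
 -\frac12\log\Delta\bigl((e^{tH})_{22}\bigr).
\]
The right-hand side is $O(t^2)$, and the left-hand side is convex in $t$ and
vanishes at $0$. So the left-hand side is nonnegative for all $t$.
\end{proof}

Combining this with Theorem~\ref{thm:closed} settles the strict case.

\begin{corollary}[Regularized variational identity]\label{cor:strict}
For strict rows, $\log\Det\binom A{A'}=\min_{\mathcal P}\Phi$, and the
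minimum is attained at an admissible point.
\end{corollary}

\section{Real-axis variational identity}\label{sec:real}

\subsection{Removing the regularization}\label{sec:rowthm}

For $0<\rho<1$ put $A_\rho=(1,-\rho V)$ and $A'_\rho=(-\rho W,1)$. These
rows are strict. Their minimizers may escape as $\rho\uparrow1$, so we need
a comparison that is uniform in $h$. It rests on the inequality
\begin{equation}\label{eq:rho}
 \Delta(1-Y)\le\rho^{-1/2}\Delta(1-\rho Y)\qquad(\|Y\|\le1),
\end{equation}
which follows from
$|1-\rho Y|^2-\rho|1-Y|^2=(1-\rho)(1-\rho Y^*Y)\succeq0$.

\begin{lemma}[Uniform comparison]\label{lem:uniform}
Let $A=(1,-V)$ with $\|V\|\le1$. For every admissible $h$,
\[
 N_A(h)\le N_{A_\rho}(h)-\tfrac12\log\rho .
\]
The same holds for $A'=(-W,1)$.
\end{lemma}

\begin{proof}
By symmetry it suffices to treat $A$. Since $A_\rho=A\diag(1,\rho)$,
Lemma~\ref{lem:geometry}(b) lets us replace $V$ by $\rho'V$ and let
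$\rho'\uparrow1$. So we may assume that $\|V\|<1$.

Admissibility gives $h^{-1/2}Jh^{-1/2}=J$. Hence $Ah^{-1/2}$ is a strict
plus row; let $(1,-\widetilde V)$ be its normal form. The map
$p\mapsto-\Theta_{\widetilde V}(p)^*$ is antiholomorphic. Its second iterate
has a unique fixed point $p$, by the Earle--Hamilton theorem. By uniqueness,
$p$ is fixed by the map itself. Thus the unitary frame
\begin{equation}\label{eq:unitaryframe}
 k_p=\mat{1&-p^*\\p&1}\mat{(1+p^*p)^{-1/2}&0\\0&(1+pp^*)^{-1/2}}
\end{equation}
centers $Ah^{-1/2}$. It follows that $h^{-1/2}k_p$ is a balanced frame that
centers $A$ and has metric $h$.

By Proposition~\ref{prop:max}, $N_A(h)$ is attained at the first column of
this frame. That column is equivalent to $\binom1{p'}$ with $\|p'\|<1$. Test
$N_{A_\rho}(h)$ on the same column and apply \eqref{eq:rho} to $Y=Vp'$.
\end{proof}

\begin{theorem}[Determinant of two free rows]\label{thm:rows}
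For every plus row $A$ over $\M_1$ and every minus row $A'$ over $\M_2$,
\[
 \boxed{\ \log\Det\binom A{A'}=\inf_{h\in\mathcal P}\Phi(h)
 =\inf_{h\ \mathrm{admissible}}\bigl\{N_A(h)+N_{A'}(h)\bigr\}.\ }
\]
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:geometry}(a) we may use the normal form. The determinant
is then $\Delta(1-VW)$. Let $\Phi_\rho$ be the objective for
$A_\rho,A'_\rho$. Corollary~\ref{cor:strict} provides an admissible
$h_\rho$ with
\[
 \Phi_\rho(h_\rho)=\min_{\mathcal P}\Phi_\rho=\log\Delta(1-\rho^2VW).
\]
For each fixed $h\in\mathcal P$, inequality \eqref{eq:rho} and
Lemma~\ref{lem:geometry}(b) give
\[
 \log\Delta(1-VW)\le\Phi_\rho(h)-\log\rho\longrightarrow\Phi(h)
 \qquad(\rho\uparrow1).
\]
In the other direction, Lemma~\ref{lem:uniform} gives
\[
 \Phi(h_\rho)\le\log\Delta(1-\rho^2VW)-\log\rho .
\]
By upper semicontinuity, the upper limit of the right-hand side is at most
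$\log\Delta(1-VW)$. This includes the case where the latter is $-\infty$.
\end{proof}

\subsection{Sums of free variables}\label{sec:sums}

All the definitions are covariant under a scalar unitary change of
coordinates in $\C^2$. The results above therefore hold with $J$ replaced by
$J_0=\smat{0&i\\-i&0}$, which we use from now on. In these coordinates,
\[
 \binom\omega1^{\!*}J_0\binom\omega1=2\Ima\omega,\qquad
 AJ_0A^*=i(A_1A_2^*-A_2A_1^*).
\]
So a row with $AA^*\succ0$ and $A_1A_2^*$ self-adjoint is both a plus row
and a minus row.

The admissible metrics are now exactly the matrices \eqref{eq:ho} over
$\D$. To see this, write a general $h\in\mathcal P$ as
$R^*\diag(\beta^{-1},\beta')R$, where $R=\smat{1&-\alpha\\0&1}$ and
$\alpha\in\D$. The $(1,1)$ entry of $hJ_0h=J_0$ says that
$\alpha=\alpha^*$. In that case $RJ_0R^*=R^*J_0R=J_0$, and the equation
reduces to $\beta'=\beta$. Note also that
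\[
 \tfrac12\log\Delta\Bigl(\binom\omega1^{\!*}h_o\binom\omega1\Bigr)
 =\kappa_o(\omega).
\]

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:geometry}(c), $N_X(o)=N_{(1,-X)}(h_o)$ with $\D=\B$.
Hence $N_X$ is finite and geodesically convex. Theorem~\ref{thm:rows} for
the rows $(1,-X)$ and $(1,-Y)$ gives \eqref{eq:two}.

For \eqref{eq:main} we work in $M_r(\M)$. Let $\D$ be the algebra of
diagonal matrices over $\B$, and let $\M_2=M_r(\B)$. Let $\M_1$ consist of
the diagonal matrices whose $j$th entry lies in $W^*(\B,X_j)$.

These algebras are free over $\D$. Indeed, centered elements of $\M_1$ have
centered entries, and centered elements of $\M_2$ have zero diagonal.
Consider an alternating product of such elements that contains a factor from
$\M_1$. Each of its entries is a sum of words $b_0x_1b_1\cdots x_kb_k$ with
$b_l\in\B$, in which consecutive $x_l$ are centered elements of different
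algebras $W^*(\B,X_j)$. Such words have expectation zero.

Take $A=(1,-X)$ with $X=\diag(X_1,\dots,X_r)$. Take $A'=(A_1',A_2')$ with
\[
 A_1'=\mat{1&1&\cdots&1\\0&0&\cdots&0\\ \vdots&\vdots&&\vdots\\0&0&\cdots&0},
 \qquad
 A_2'=\mat{a&0&\cdots&0\\-1&1&&\\ \vdots&&\ddots&\\-1&&&1}.
\]
Let $Y=\diag(Y_1,\dots,Y_r)$. Adding all the other columns of $A_1'Y+A_2'$
to the first one produces a triangular matrix with diagonal
$(a+\sum_jY_j,1,\dots,1)$. Thus
\begin{equation}\label{eq:center}
 \Det(A_1'Y+A_2')=\Delta\Bigl(a+\sum_jY_j\Bigr).
\end{equation}
For $Y=i$ the triangular matrix is invertible, so $A'A'^*\succ0$. Also
$A_1'A_2'^*=\diag(a,0,\dots,0)$ is self-adjoint. Hence
Theorem~\ref{thm:rows} applies.

Multiply the resulting identity by $r$, to undo the normalization of the
trace on $M_r(\M)$. By a Schur complement and \eqref{eq:center} with $Y=X$,
the left-hand side becomes $\log\Delta(T)$. The admissible metrics are the
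$h_o$ with $o\in\HH^r$. By Lemma~\ref{lem:geometry}(c) and
\eqref{eq:center},
\[
 rN_A(h_o)=\sum_jN_{X_j}(o_j),\qquad rN_{A'}(h_o)=C_a(o).
\]
This proves \eqref{eq:main}, as well as the finiteness and convexity of
$C_a$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:brown}]
The $X_j^{\mathrm h}$ are self-adjoint and free over $M_2(\B)$, and
$\Delta(x^{\mathrm h})=\Delta(x)$. So Theorem~\ref{thm:main} gives the
formula. The last assertion is the definition of the Brown measure
\cite{Br}.
\end{proof}

\section{Attainment}\label{sec:attain}

\begin{proof}[Proof of Theorem~\ref{thm:attain}]
We use the rows $A,A'$ from the proof of \eqref{eq:main}.

(i) Put $\omega=\diag(\omega_j)$ and $\sigma=\diag(\sigma_j)$. The columns
$\xi=\binom\omega1$ and $\xi'=\binom\sigma1$ form a frame $g$, and
$\Det g=\Delta(\omega-\sigma)$. We have
\[
 K=1-(\omega-X)^{-1}(\omega-\sigma),\qquad
 K'=1+(A_1'\sigma+A_2')^{-1}A_1'(\omega-\sigma).
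\]
The row sums of $A_1'\sigma+A_2'$ are $a+\sum_k\sigma_k,0,\dots,0$. Hence
every entry of $(A_1'\sigma+A_2')^{-1}A_1'$ equals
$(a+\sum_k\sigma_k)^{-1}$. The first equality in \eqref{eq:subord} thus says
that $g$ centers $A$, and the second says that $g$ centers $A'$.
Proposition~\ref{prop:min} gives a minimizer and its value. By
Theorem~\ref{thm:main}, this value is $\log\Delta(T)$.

(ii) Let $o$ be a minimizer, so that $\log\Delta(T)=F(o)$ is finite.
Replacing $X_1$ by $X_1-i\eps$ turns $A$ into a plus row of the form $Ag$,
with $g\in GL_2(\D)$ and $\|g-1\|=\eps$. By Theorem~\ref{thm:rows} and
Lemma~\ref{lem:geometry}(b), $\log\Delta(T-i\eps)\le F(o)+O(\eps)$.
Therefore
\begin{equation}\label{eq:lip}
\begin{split}
 \frac{\log2}2\,\mu_T([-\eps,\eps])
 &\le\frac12\int\log\Bigl(1+\frac{\eps^2}{t^2}\Bigr)d\mu_T(t)\\
 &=\log\Delta(T-i\eps)-\log\Delta(T)=O(\eps).
\end{split}
\end{equation}
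\end{proof}

\section{Haar unitaries and Gurvits capacity}\label{sec:haar}

\subsection{The variational formula}

Put $\Sigma=\sum_ja_ja_j^*$. If $\Sigma$ is singular, both sides of
\eqref{eq:haar} are $-\infty$, so assume $\Sigma\succ0$.

Let $\B=M_m(\C)$, and work with $d\times d$ matrices over
$\B\otimes W^*(u_1,\dots,u_d)$. Let $\D$ be the diagonal matrices over $\B$.
Put $\M_1=M_d(\B)$ and $\M_2=U\M_1U^*$, where $U=\diag(1\otimes u_j)$.
Centered elements of $\M_1$ and $\M_2$ have zero diagonal. In an alternating
product containing a factor from $\M_2$, each entry is therefore a
$\B$-linear combination of words
$u_{j_1}u_{k_1}^*u_{j_2}u_{k_2}^*\cdots$ with
$j_1\ne k_1\ne j_2\ne k_2\cdots$. These words have trace zero, so $\M_1$ and
$\M_2$ are free over $\D$.

Define isometric columns of length $d$, and their range projections, by
\[
 \mathsf p=(a_j^*\Sigma^{-1/2})_j,\qquad \mathsf q=d^{-1/2}(u_j)_j,\qquad
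 P=\mathsf p\mathsf p^*\in\M_1,\qquad Q=\mathsf q\mathsf q^*\in\M_2 .
\]
Write $P^\perp=1-P$ and $Q^\perp=1-Q$. We apply Theorem~\ref{thm:rows} to
$A=(P,P^\perp)$ and $A'=(Q^\perp,-Q)$, and multiply by $d$.

\emph{The determinant.} Multiplying $\binom A{A'}$ on the right by the
unitary $\smat{P&P^\perp\\P^\perp&-P}$ gives a triangular matrix with
diagonal entries $1$ and $Y=QP+Q^\perp P^\perp$. Now
\[
 Y^*Y=(P^\perp+PQP)(1-P^\perp QP^\perp).
\]
By the identity $\Det(1+xy)=\Det(1+yx)$, the two factors have determinants
$\Delta(\mathsf p^*Q\mathsf p)$ and $\Delta(\mathsf q^*P\mathsf q)$. Both
equal $\Delta(\mathsf p^*\mathsf q)^2$. Hence the left-hand side of the
identity is
\begin{equation}\label{eq:haarleft}
 \log\Det Y=2\log\Delta(\mathsf p^*\mathsf q)
 =2\log\Delta(L)-\log\Delta(\Sigma)-\log d .
\end{equation}

\emph{Reduction to diagonal metrics.} Let $s=\diag(1,-1)$. Then
$As=(2P-1)A$ and $A's=(1-2Q)A'$, where both left factors are unitary. So
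$\Phi(shs)=\Phi(h)$. If $h$ is admissible, then so are $shs$ and the
midpoint $h\#_{1/2}shs$. The midpoint commutes with $s$, and by convexity
its value is at most $\Phi(h)$. We may therefore restrict the infimum to
$h=\diag(b^{-1},b)$ with $b=\diag(b_j)\succ0$. Geodesics in $b$ give
geodesics in $h$.

\emph{The two suprema.} For $\omega=\diag(\omega_j)\in\D$ we have
\begin{align*}
 \Det\Bigl(A\binom\omega1\Bigr)&=\Delta(\mathsf p^*\omega\mathsf p)
   =\Delta\Bigl(\sum_ja_j\omega_ja_j^*\Bigr)\Big/\Delta(\Sigma),\\
 \Det\Bigl(A'\binom1{-\omega}\Bigr)&=\Delta(\mathsf q^*\omega\mathsf q)
   =\Delta\Bigl(\sum_j\omega_j\Bigr)\Big/d .
\end{align*}
Substitute $\omega_j=b_j^{1/2}Z_jb_j^{1/2}$ in the first line and
$\omega_j=b_j^{-1/2}Z_jb_j^{-1/2}$ in the second. The unitary polar factor
of $a_jb_j^{1/2}$ can be absorbed into $Z_j$. By
Lemma~\ref{lem:geometry}(c),
\begin{align*}
 d\,N_A(h)&=\Psi\bigl((a_jb_ja_j^*)_j\bigr)-\log\Delta(\Sigma)
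   -\tfrac12\log\Det b,\\
 d\,N_{A'}(h)&=\Psi\bigl((b_j^{-1})_j\bigr)-\log d+\tfrac12\log\Det b .
\end{align*}
Adding these and comparing with \eqref{eq:haarleft} proves \eqref{eq:haar}
and the convexity of its objective.

\subsection{Comparison with capacity}

Put $\gamma_d=\frac{d-1}2\log(1-\frac1d)$.

\begin{lemma}\label{lem:psi}
If $c_1,\dots,c_d\succ0$, there is an invertible matrix $x$ with
$\sum_j(xc_jx^*)^2=1$. For such an $x$,
$\Psi(c)\ge\gamma_d-2\log\Delta(x)$.
\end{lemma}

\begin{proof}
The function $\sum_j\|xc_jx^*\|_2^2$ is proper on $\{\det x=1\}$. At a
minimizer, the first variation shows that $\sum_j(xc_jx^*)^2$ is scalar.
Rescaling $x$ gives the first claim.

Polar decomposition gives
$\Psi((xc_jx^*)_j)=\Psi(c)+2\log\Delta(x)$, so we may assume
$\sum_jc_j^2=1$. Take $Z_j=c_j(1-c_j^2)^{-1/2}$. Jensen's operator
inequality \cite{HP} states that
$\log\sum_jc_jy_jc_j\succeq\sum_jc_j(\log y_j)c_j$ for $y_j\succ0$. With
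$y_j=(1-c_j^2)^{-1/2}$, it yields
\[
 \Psi(c)\ge\frac12\sum_j\tr\bigl[(1-c_j^2)\log(1-c_j^2)\bigr]\ge\gamma_d .
\]
The last step uses the convexity of $t\log t$ and
$\sum_j\tr(1-c_j^2)=d-1$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:schrijver}]
For $x\succ0$, the same Jensen inequality for the conditional expectation
onto $\B$ gives $\Delta(L)^2\Delta(x)=\Delta(LxL^*)\le\Delta(\eta(x))$. This
is the upper bound.

For the lower bound, fix $b_j\succ0$ and $\delta>0$. Put
$c_j=a_jb_ja_j^*+\delta$ and $c_j'=b_j^{-1}$, and let $x$ and $y$ be given
by Lemma~\ref{lem:psi} for $c$ and $c'$. Factor
$xa_jy^*=(xa_jb_j^{1/2})(yb_j^{-1/2})^*$. Two applications of
Cauchy--Schwarz give
\[
 \tr\bigl(x\eta(y^*y)x^*\bigr)=\sum_j\|xa_jy^*\|_2^2
 \le\sum_j\|xc_jx^*\|_2\,\|yc_j'y^*\|_2\le1 .
\]
Hence $\Delta(x)^2\Delta(\eta(y^*y))\le1$, and so
$\Capa(\eta)^{1/m}\le\Delta(x)^{-2}\Delta(y)^{-2}$. By
Lemma~\ref{lem:psi},
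\[
 \Psi(c)+\Psi(c')\ge2\gamma_d+\tfrac1m\log\Capa(\eta).
\]

The function $e^{m\Psi}$ is continuous on positive semidefinite tuples.
Indeed, by Cauchy--Binet, $\det\sum_jc_j^{1/2}Z_jc_j^{1/2}$ is a linear
combination of products of one minor of each $Z_j$, with coefficients
continuous in $c$. Every minor of $Z_j$, including the empty one, has
modulus at most $\det(1+Z_j^*Z_j)^{1/2}$. We may therefore let
$\delta\downarrow0$, and \eqref{eq:haar} gives the lower bound.

The upper bound is an equality for $a_1=1$ and $a_2=\dots=a_d=0$. The lower
bound is an equality when every $a_j=1$. In that case
$\Capa(\eta)^{1/(2m)}=\sqrt d$ and
$\Delta(L)=(d-1)^{(d-1)/2}d^{-(d-2)/2}$; see \cite{BA}, or combine
\eqref{eq:haar} at $b_j=1$ with \eqref{eq:C0} below.
\end{proof}

\section{The semicircular case}\label{sec:sc}

Here $\B=M_m(\C)$ and $S=a+S_0$, where $S_0$ is centered with covariance
$\eta$.

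\subsection{The central limit}

\begin{proof}[Proof of Theorem~\ref{thm:sc}\textup{(i)}]
The summands are free copies of $a/n+S_0/\sqrt n$, and the constant term is
$0$. Put $t=n^{-1/2}$. Substituting $\omega=tb^{1/2}\omega'b^{1/2}$ in
\eqref{eq:N} and \eqref{eq:C} gives
\[
 F_n(itb,\dots,itb)=\tr\log b-\tfrac12\log n+C_0(i,\dots,i)+nN_{Y_t}(i),
\]
where $Y_t=b^{-1/2}(S_0+ta)b^{-1/2}$. Replacing $S$ by $b^{-1/2}Sb^{-1/2}$
reduces the claim to $b=1$. Then $\|\eta\|<1$ by \cite[Lemma~5.1]{K}, and
$\Fsc(1)=\frac12\langle a,u\rangle$ with $u=(1+\eta)^{-1}a$.

We first compute $C_0$. Put $\omega_j=i\sqrt{n-1}$ and
$\sigma_j=-i/\sqrt{n-1}$. The columns $\binom\omega1$ and $\binom\sigma1$
are orthogonal, so after normalization they form a unitary frame. They
satisfy the second equality of \eqref{eq:subord} with $a=0$. As in
Section~\ref{sec:attain}, the frame therefore centers $A'$. By
Proposition~\ref{prop:max} the supremum is attained at $\sigma$, and
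\begin{equation}\label{eq:C0}
 C_0(i,\dots,i)=\log\frac n{\sqrt{n-1}}-\frac n2\log\frac n{n-1}
 =\frac12\log n+\gamma_n .
\end{equation}
Note that $\gamma_n\to-\frac12$.

Next consider the equation $E[(1-Y_tp)^{-1}(p^*+Y_t)]=0$ for $p\in\B$. Its
linearization at $(t,p)=(0,0)$ is $p^*+\eta(p)+ta=0$. The real-linear map
$p\mapsto p^*+\eta(p)$ is invertible because $\|\eta\|<1$. So the implicit
function theorem gives a solution $p=-tu+O(t^2)$.

For the unitary $k_p$ of \eqref{eq:unitaryframe} we then have
\[
 (1,-Y_t)k_p=(1-Y_tp)(1+p^*p)^{-1/2}\,(1,K_t),
\]
where $EK_t=0$ and $K_t\to-S_0$ in norm. Hence $\|\eta_{K_t}\|<1$ for small
$t$. By \eqref{eq:iso} and Lemma~\ref{lem:amgm},
\begin{align*}
 N_{Y_t}(i)&=\log\Delta(1-Y_tp)-\tfrac12\log\Delta(1+p^*p)\\
 &=t^2\bigl(\langle a,u\rangle-\tfrac12\langle u,\eta(u)\rangle
   -\tfrac12\langle u,u\rangle\bigr)+O(t^3).
\end{align*}
Thus $nN_{Y_t}(i)\to\frac12\langle a,u\rangle$, as required.
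\end{proof}

\subsection{Singular points}

\begin{proof}[Proof of Theorem~\ref{thm:sc}\textup{(ii)}]
By \cite[Proposition~7.1 and Theorem~7.5]{K}, every $b'$ in the interior of
$\mathcal F$ satisfies
\[
 \log\Delta(S-i\eps)\le-\tfrac12+\Fsc(b')
 +\tfrac{\eps^2}2\bigl\langle1,(\mathcal C_{b'}-\eta)^{-1}1\bigr\rangle .
\]
Let $b$ be a minimizer and take $b'=(1+\eps)b$. Then
$\Fsc(b')\le\Fsc(b)+\eps$ and
$\mathcal C_{b'}-\eta\succeq2\eps\,\mathcal C_b$. Hence
$\log\Delta(S-i\eps)\le\log\Delta(S)+O(\eps)$. As in \eqref{eq:lip}, it
follows that $\mu_S([-\eps,\eps])=O(\eps)$. So $\tr\Ima G(i\eps)$ is
bounded. Since $\Ima G\preceq0$, the matrix $\Ima G(i\eps)$ is bounded too.

By the Puiseux expansion \cite[Lemma~B.1]{K},
$G(w)=(w/i)^{-\theta}(H+o(1))$ as $w\to0$ in the upper half-plane, with
$H\ne0$ and $0\le\theta\le1$. Suppose that $\theta>0$. Boundedness of
$\Ima G(i\eps)$ forces $H=H^*$. On the rays $\arg w=\frac\pi2\pm\frac\pi4$,
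the condition $\Ima G\preceq0$ then gives
$\pm\sin(\theta\pi/4)H\succeq0$. This implies $H=0$, a contradiction. So
$\theta=0$ and $G(i0)$ exists.
\end{proof}

\subsection{Finite boundary values without a minimizer}

\begin{proof}[Proof of Theorem~\ref{thm:sc}\textup{(iii)}]
Let $\nu\in\{0,1\}$. Let $y$ be a standard circular element if $\nu=0$ and a
standard semicircular element if $\nu=1$. Let $s$ be a standard semicircular
element free from $y$, and put
\[
 S=\mat{0&y-1-\nu\\y^*-1-\nu&s}.
\]
Its mean and covariance are
\[
 a=-(1+\nu)\mat{0&1\\1&0},\qquad
 \eta(x)=\mat{x_{22}&\nu x_{21}\\ \nu x_{12}&x_{11}+x_{22}}.
\]

\emph{The boundary value.} For $\lambda>0$ define $\eps>0$ and $G$ by
\[
 \eps^2=\frac{\lambda^4(1-\nu+\lambda)}{(1+\lambda)^2(1+\nu+\lambda)^2},
 \qquad
 G=\mat{-i\eps(1+\lambda)/\lambda^2&g\\g&-i\eps/\lambda},
\]
where $g=(1+\nu)/(1+\nu+\lambda)$. Then $\det G=-1/(1+\lambda)$, and
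substitution gives $G^{-1}+\eta(G)=i\eps-a$. This equation has only one
solution with $\Ima G\prec0$ \cite{HRS}, so $G=G(i\eps)$. Letting
$\lambda\downarrow0$, we find
\[
 G(i0)=\mat{-i(1-\nu)&1\\1&0}.
\]
For $\nu=0$ the imaginary part has rank one. For $\nu=1$ the limit is
self-adjoint. In both cases $-\Ima\tr G(i\eps)/\eps\to\infty$, so $0$ lies
in the support of $\mu_S$.

\emph{Absence of a minimizer.} Conjugation by $\diag(1,-1)$ commutes with
$\eta$ and sends $a$ to $-a$. It therefore preserves $\mathcal F$ and
$\Fsc$. Both are geodesically convex
\cite[Lemma~5.5 and Proposition~5.8]{K}. If there were a minimizer, the
midpoint between it and its conjugate would be a diagonal minimizer.

Let $b=\diag(b_1,b_2)$ and $\beta=b_1b_2$. On diagonal matrices
$\mathcal C_b-\eta$ acts as $\smat{b_1^2&-1\\-1&b_2^2-1}$. On off-diagonal
matrices its eigenvalues are $\beta\pm\nu$. Hence $b\in\mathcal F$ if and
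only if $\beta^2\ge1+b_1^2$, and the feasible values of $\beta$ fill the
open interval $(1,\infty)$. Moreover,
\[
 \Fsc(b)=\frac12\log\beta+\frac{(1+\nu)^2}{2(\beta+\nu)}.
\]
The derivative in $\beta$ is
$(\beta-1)(\beta-\nu)/\bigl(2\beta(\beta+\nu)^2\bigr)$, which is positive on
$(1,\infty)$. So no diagonal minimizer exists.
\end{proof}

\section{Further questions}\label{sec:questions}

\subsection*{Attainment}
Theorem~\ref{thm:attain} gives a sufficient condition and a necessary one.
We have not found an exact criterion. Theorem~\ref{thm:sc} shows that for
\eqref{eq:kargin}, finiteness of $G(i0)$ is necessary but not sufficient.

\begin{question}
If the infimum in \eqref{eq:kargin} is attained, must the regularized scales
of \cite{K} stay bounded?
\end{question}

\subsection*{Random matrices}
Brown measures of polynomials in GUE matrices are now known to converge
\cite{CKMYZ}. For independent Haar unitary matrices $U_j^{(N)}$, averaged
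determinants of monic pencils are computed in \cite{JRR} under a spectral
radius condition.

\begin{question}
For arbitrary $a_1,\dots,a_d\in M_m(\C)$, does
\[
 \frac2{mN}\log\Bigl|\det\sum_ja_j\otimes U_j^{(N)}\Bigr|
\]
converge in probability to the right-hand side of \eqref{eq:haar}?
\end{question}

\end{document}
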